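\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\begin{document}

\title{Nil algebras of index five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(n)$ be the least $d$ such that, in characteristic zero, the identity $x^n=0$ implies $x_1\cdots x_d=0$. Kuzmin conjectured that $d(n)=n(n+1)/2$, and this is known for $n\leq 4$. In the first two open cases we prove that $d(5)\leq 17$ and $d(6)\leq 25$. The conjectured values are $15$ and $21$, and Razmyslov's bounds are $25$ and $36$. It follows that the invariants of any number of $5\times 5$ (respectively $6\times 6$) matrices are generated in degree at most $17$ (respectively $25$). The proof rests on a monotonicity property of Jucys--Murphy elements acting on functions supported on long cycles.
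\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Dubnov--Ivanov and Nagata--Higman (see \cite{DI,N,H}), an associative algebra over a field of characteristic zero that satisfies the identity $x^n=0$ is nilpotent, of index bounded in terms of $n$ alone. We denote the best such bound by $d(n)$. Procesi and Razmyslov showed that $d(n)$ is also the degree needed to generate the invariants of an arbitrary number of $n\times n$ matrices under simultaneous conjugation (see \cite{P,R}, and \cite{DF} for an exposition).

In \cite{H} Higman proved that $d(n)\leq 2^n-1$. The general estimates in the literature are
$$
\frac{n(n+1)}{2}\leq d(n)\leq n^2 .
$$
The upper bound is due to Razmyslov \cite{R}. The lower bound is due to Kuzmin \cite{K}, who conjectured that it is the true value. The conjecture holds for $n\leq 3$ by \cite{H}, and for $n=4$ by a computer calculation of Vaughan-Lee \cite{V}. For $n=5$, Shestakov and Zhukavets \cite{SZ} confirmed it for two-generated superalgebras, but for an arbitrary number of generators this case is open.

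The main result of this paper narrows the gap in the first two open cases.

\begin{thm}\label{main}
We have $15\leq d(5)\leq 17$ and $21\leq d(6)\leq 25$.
\end{thm}

Only the upper bounds are new. They fall short of Kuzmin's conjecture, which we do not settle for any new value of $n$. For $n=5$ they leave three of the eleven values allowed by the estimates above.

Our starting point is Razmyslov's. If $d\leq d(n)$, there is a nonzero element $f$ of the group algebra of the symmetric group on $d$ letters that is supported on $d$-cycles and involves only Young diagrams inside the $n\times n$ square. Counting boxes gives $d\leq n^2$.

To go further, we contract an arc of the cycle to a single letter and evaluate a function $\psi$ of the Jucys--Murphy element of that letter on the contracted element. Averaging over the arcs of each length gives numbers $a_1,\dots,a_d$. An arc can be prolonged at either end, and the two operations give different information. Prolonging it on the left shows that $a_1+\dots+a_d$ is the average, over the diagrams occurring in $f$, of the sum of $\psi$ over the contents of \emph{all} boxes. Prolonging it on the right shows that $a_1\leq\dots\leq a_d$ for suitable $\psi$. The last term $a_d$ sees only the \emph{corners} of the diagrams. Comparing the two gives an inequality that fails when a diagram fills too much of the square.

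The paper is organized as follows. In Section \ref{prelim} we recall the facts we need about Jucys--Murphy elements, and Razmyslov's reduction. In Section \ref{ineq} we prove the inequality for arbitrary $n$. In Section \ref{cases} we apply it to $n=5$ and $n=6$. The only computations are the rational arithmetic recorded in two tables.

\section{Nil algebras and long cycles}\label{prelim}

\subsection{Jucys--Murphy elements.}
For a finite set $S$, let $\Sy(S)$ be its symmetric group, with permutations composed from right to left. We identify $\R[\Sy(S)]$ with the space of real functions on $\Sy(S)$, and give it the inner product for which the permutations are orthonormal. All actions on $\R[\Sy(S)]$ are by left multiplication. A \emph{long cycle} is a permutation of $S$ with a single orbit.

Let $V_\lambda$ be the irreducible representation attached to a Young diagram $\lambda$, a single row giving the trivial representation. The algebra $\R[\Sy(S)]$ is the orthogonal sum of its blocks, which are indexed by the diagrams with $|S|$ boxes. We denote by $\B_n(S)$ the sum of the blocks whose diagrams have at most $n$ rows and at most $n$ columns.

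The \emph{content} of the box in row $i$ and column $j$ is $c(\square)=j-i$. A \emph{corner} is a removable box. For $s\in S$ consider the Jucys--Murphy element
$$
X_s=\sum_{x\in S\smallsetminus\{s\}}(s\,x).
$$
It acts by a self-adjoint operator. The restriction of $V_\lambda$ to $\Sy(S\smallsetminus\{s\})$ is the sum of the $V_{\lambda-\square}$ over the corners of $\lambda$, and $X_s$ acts on $V_{\lambda-\square}$ by the scalar $c(\square)$ (see \cite{J,M,OV}). In particular the eigenvalues of $X_s$ on $\B_n(S)$ are integers of absolute value at most $\min(n,|S|)-1$.

Let $\psi$ be a real function on $\Z$, and set
$$
L(\lambda)=\sum_{\square\in\lambda}\psi(c(\square)).
$$
Let $\Psi_S$ be the central element of $\R[\Sy(S)]$ that acts on $V_\lambda$ by $L(\lambda)$. The branching rule gives
\begin{equation}\label{branch}
\Psi_S=\Psi_{S\smallsetminus\{s\}}+\psi(X_s).
\end{equation}
The element $\sum_{s\in S}\psi(X_s)$ is also central. Taking traces, we see that it acts on $V_\lambda$ by
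\begin{equation}\label{cornersum}
C(\lambda)=\sum_y w_\lambda(y)\psi(y),\qquad w_\lambda(y)=|\lambda|\,\frac{\dim V_{\lambda-\square_y}}{\dim V_\lambda},
\end{equation}
where $y$ runs over the contents of the corners $\square_y$ of $\lambda$. The weights $w_\lambda(y)$ add up to $|\lambda|$. Up to this normalization they form Kerov's cotransition measure, and the hook formula gives
\begin{equation}\label{kerov}
w_\lambda(y)=-\frac{\prod_x(y-x)}{\prod_{y'\neq y}(y-y')},
\end{equation}
where $x$ runs over the contents of all addable boxes of $\lambda$ and $y'$ over the contents of its corners (see \cite{Ke}).

\subsection{Razmyslov's reduction.}
The two statements in this subsection are due to Razmyslov \cite{R}. We include proofs in the form we need. For $T\subset S$ let $e_T=\frac{1}{|T|!}\sum_{\pi\in\Sy(T)}\pi$.

\begin{defi}
An element $f\in\R[\Sy(S)]$ is {\bf $n$-nil} if it is supported on long cycles and $e_Tf=0$ for every $T\subset S$ with $|T|=n+1$.
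\end{defi}

\begin{prop}\label{existence}
If $2\leq d\leq d(n)$, there is a nonzero $n$-nil element of $\R[\Sy(\{1,\dots,d\})]$.
\end{prop}

\begin{proof}
In characteristic zero the identity $x^n=0$ is equivalent to its linearization. Its multilinear consequences in $x_1,\dots,x_{d-1}$ are therefore spanned by the multilinear elements of the form
\begin{equation}\label{relations}
\sum_{\tau\in \Sy(\{1,\dots,n\})}u\,w_{\tau(1)}\cdots w_{\tau(n)}\,v,
\end{equation}
where the $w_i$ are nonempty words and $u,v$ are possibly empty words. Since $d-1<d(n)$, these elements do not span the space of multilinear polynomials. They have integer coefficients, so some nonzero rational linear functional vanishes on all of them.

Identify the word $x_{i_1}\cdots x_{i_{d-1}}$ with the cycle $(d\,i_1\cdots i_{d-1})$. Extending the functional by zero, we get a function $f\neq0$ supported on long cycles.

Let $|T|=n+1$ and let $\sigma$ be a permutation. We must show that the sum of $f$ over $\Sy(T)\sigma$ is zero. If some cycle of $\sigma$ misses $T$, this coset contains no long cycle. Otherwise, cut the cycles of $\sigma$ just before each letter of $T$. This gives $n+1$ nonempty words $w_0,\dots,w_n$, and the long cycles in the coset are exactly their cyclic arrangements. Number the words so that $w_0=v\,d\,u$. The sum in question is then the value of the functional on \eqref{relations}, which is zero.
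\end{proof}

\begin{lem}\label{box}
Every $n$-nil element of $\R[\Sy(S)]$ lies in $\B_n(S)$.
\end{lem}

\begin{proof}
The element $\sum_{|T|=n+1}e_T$ is central and is a sum of orthogonal projectors. If $\lambda$ has more than $n$ columns, then $V_\lambda$ has a nonzero $\Sy(T)$-invariant vector, so this element acts on $V_\lambda$ by a positive scalar. Hence an $n$-nil element $f$ has no component in the block of $\lambda$.

The automorphism $\sigma\mapsto\mathrm{sgn}(\sigma)\sigma$ exchanges the blocks of transposed diagrams. It sends $f$ to $\pm f$, because all long cycles have the same sign. So $f$ has no component with more than $n$ rows either.
\end{proof}

\section{An inequality between boxes and corners}\label{ineq}

\subsection{The main inequality.}
Fix $n\geq2$ and a real number $z>n$. From now on we take
\begin{equation}\label{psi}
\psi(c)=\frac{c^2}{z^2-c^2}=\frac z2\left(\frac1{z-c}+\frac1{z+c}\right)-1\qquad\text{for } |c|\leq n.
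\end{equation}
The values of $\psi$ at other integers play no role.

\begin{thm}\label{criterion}
Let $2\leq d\leq d(n)$ and $1\leq h\leq\min(n,d)$. There is a diagram $\lambda$ with $d$ boxes, contained in the $n\times n$ square, such that $L(\lambda)\leq R(\lambda)$, where
$$
R(\lambda)=\sum_{j=0}^{h-1}\psi(j)+\frac{d-h}{d}\,C(\lambda).
$$
\end{thm}

\subsection{Contraction of arcs.}
Let $A$ be a finite set. An \emph{arc} is a nonempty word $t=t_1\cdots t_m$ in distinct letters of $A$. We write $|t|=m$ and
$$
S_t=A\smallsetminus\{t_2,\dots,t_m\}.
$$
For $\tau\in\Sy(S_t)$, let $\tau^t\in\Sy(A)$ be obtained by substituting the word $t$ for the letter $t_1$ in the cycle notation of $\tau$. Explicitly,
$$
\tau^t(t_i)=t_{i+1}\ \ (i<m),\qquad \tau^t(t_m)=\tau(t_1),\qquad \tau^t(x)=\tau(x)\ \ (x\notin t).
$$
The map $\tau\mapsto\tau^t$ is injective and preserves the number of cycles. Since $\Sy(S_t)$ fixes $t_2,\dots,t_m$, we have
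\begin{equation}\label{equivariance}
(\pi\tau)^t=\pi\,\tau^t\qquad\text{for all }\pi\in\Sy(S_t).
\end{equation}

Now let $A=\{1,\dots,d\}$, and let $f\in\R[\Sy(A)]$ be $n$-nil with $\|f\|=1$. Define $f_t\in\R[\Sy(S_t)]$ by $f_t(\tau)=f(\tau^t)$. By \eqref{equivariance} each $f_t$ is $n$-nil, so $f_t\in\B_n(S_t)$ by Lemma \ref{box}. A long cycle on $A$ runs through exactly $d$ arcs of each length, so
\begin{equation}\label{mass}
\sum_{|t|=m}\|f_t\|^2=d\qquad(1\leq m\leq d).
\end{equation}

Let $X_t\in\R[\Sy(S_t)]$ be the Jucys--Murphy element of the letter $t_1$ in the set $S_t$. For $1\leq k\leq d$ put
$$
a_k=\frac1d\sum_{|t|=d-k+1}\langle\psi(X_t)f_t,f_t\rangle .
$$
The arcs in this sum are those with $|S_t|=k$.

\subsection{Proof of Theorem \ref{criterion}.}
We need two lemmas, one for each end of an arc.

\begin{lem}\label{sumrule}
We have $a_1+\dots+a_d=\langle\Psi_Af,f\rangle$.
\end{lem}

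\begin{proof}
Put
$$
b_k=\frac1d\sum_{|t|=d-k+1}\langle\Psi_{S_t}f_t,f_t\rangle.
$$
Then $b_1=a_1=0$. Also $b_d=\langle\Psi_Af,f\rangle$, because $f_t=f$ for each of the $d$ arcs of length one. It remains to show that $b_k=b_{k-1}+a_k$ for $k\geq2$.

Let $t$ be an arc with $|S_t|=k$, and write $S=S_t$ and $s=t_1$. Partition $\Sy(S)$ according to the letter $x=\tau^{-1}(s)$. Each part is stable under left multiplication by $\Sy(S\smallsetminus\{s\})$, and $f_t$ vanishes on the part with $x=s$.

For $x\neq s$, the corresponding part consists of the permutations $\rho^{xs}$ with $\rho\in\Sy(S\smallsetminus\{s\})$, where $xs$ is viewed as an arc in $S$. We have $S\smallsetminus\{s\}=S_{xt}$ and $(\rho^{xs})^t=\rho^{xt}$. By \eqref{equivariance},
$$
\langle\Psi_{S\smallsetminus\{s\}}f_t,f_t\rangle=\sum_{x\in S\smallsetminus\{s\}}\langle\Psi_{S_{xt}}f_{xt},f_{xt}\rangle.
$$
Now sum over $t$ and use \eqref{branch}.
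\end{proof}

The next lemma uses the classical fact that the compression of the inverse of a positive definite operator dominates the inverse of its compression (see \cite{D}). We apply it in variational form.

\begin{lem}\label{monotone}
We have $a_1\leq a_2\leq\dots\leq a_d$.
\end{lem}

\begin{proof}
Let $t$ be an arc with $|S_t|=k\geq2$, and write $S=S_t$ and $s=t_1$ as before. For $y\in S\smallsetminus\{s\}$ we have $S_{ty}=S\smallsetminus\{y\}$. Consider the linear map
$$
\iota_y:\R[\Sy(S_{ty})]\longrightarrow\R[\Sy(S)],\qquad \rho\longmapsto\rho^{sy}.
$$
It is an isometry, and it is $\Sy(S_{ty})$-equivariant by \eqref{equivariance}. Its image $H_y$ is spanned by the permutations $\tau$ with $\tau(s)=y$, so the spaces $H_y$ are mutually orthogonal. Since $(\rho^{sy})^t=\rho^{ty}$, and $f_t$ vanishes on permutations fixing $s$, we have
\begin{equation}\label{decomposition}
f_t=\sum_y\iota_yf_{ty}.
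\end{equation}

For each $y$ we have $X_t=X_{ty}+(s\,y)$. The transposition $(s\,y)$ sends $H_y$ into the span of the permutations fixing $s$, which is orthogonal to every $H_{y'}$. So for any vector of the form $u=\sum_y\iota_yu_y$,
\begin{equation}\label{compression}
\langle X_tu,u\rangle=\sum_y\langle X_{ty}u_y,u_y\rangle.
\end{equation}

Fix a sign $\varepsilon=\pm1$ and take
$$
u_y=(z-\varepsilon X_{ty})^{-1}f_{ty},
$$
where the inverse is computed in $\B_n(S_{ty})$. The $\Sy(S_{ty})$-module generated by $\iota_yu_y$ involves only diagrams in the $n\times n$ square. By the branching rule, $u=\sum_y\iota_yu_y$ lies in $\B_{n+1}(S)$, as does $f_t$.

On $\B_{n+1}(S)$ the eigenvalues of $X_t$ have absolute value at most $n$, so $P=z-\varepsilon X_t$ is positive definite there. Expanding $\|P^{-1/2}f_t-P^{1/2}u\|^2\geq0$, and using \eqref{decomposition} and \eqref{compression}, we get
\begin{align*}
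\langle P^{-1}f_t,f_t\rangle&\geq 2\langle u,f_t\rangle-\langle Pu,u\rangle\\
&=\sum_y\Big(2\langle u_y,f_{ty}\rangle-\langle(z-\varepsilon X_{ty})u_y,u_y\rangle\Big)\\
&=\sum_y\langle(z-\varepsilon X_{ty})^{-1}f_{ty},f_{ty}\rangle.
\end{align*}
Add the inequalities for the two signs. Since $\|f_t\|^2=\sum_y\|f_{ty}\|^2$, formula \eqref{psi} gives
$$
\langle\psi(X_t)f_t,f_t\rangle\geq\sum_y\langle\psi(X_{ty})f_{ty},f_{ty}\rangle.
$$
Summing over $t$ gives $a_k\geq a_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{existence} there is an $n$-nil element $f$ of norm one on $d$ letters.

For $k\leq h$, the eigenvalues of $X_t$ with $|S_t|=k$ have absolute value at most $k-1$. The function $\psi$ is even and increasing on $[0,n]$, so \eqref{mass} gives $a_k\leq\psi(k-1)$. For $k>h$ we have $a_k\leq a_d$ by Lemma \ref{monotone}. Therefore, by Lemma \ref{sumrule},
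\begin{equation}\label{averaged}
\langle\Psi_Af,f\rangle\leq\sum_{j=0}^{h-1}\psi(j)+(d-h)\,a_d.
\end{equation}

Let $p_\lambda$ be the squared norm of the component of $f$ in the block of $\lambda$. The $p_\lambda$ add up to one, and by Lemma \ref{box} they vanish unless $\lambda$ lies in the $n\times n$ square. The left side of \eqref{averaged} is $\sum_\lambda p_\lambda L(\lambda)$. By \eqref{cornersum},
$$
d\,a_d=\Big\langle\sum_{s\in A}\psi(X_s)f,f\Big\rangle=\sum_\lambda p_\lambda C(\lambda).
$$
Thus $\sum_\lambda p_\lambda\big(L(\lambda)-R(\lambda)\big)\leq0$, and the theorem follows.
\end{proof}

\begin{rem}
Theorem \ref{criterion} recovers Higman's bound $d(3)\leq6$. Up to transposition, the only diagram with $7$ boxes in the $3\times3$ square is $(3,3,1)$. Its corners have contents $1$ and $-2$, with weights $16/3$ and $5/3$. For $h=2$ we find $21(L-R)=17\psi(2)-38\psi(1)$, which is positive because $\psi(2)\geq4\psi(1)$.
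\end{rem}

\section{The cases $n=5$ and $n=6$}\label{cases}

To prove $d(n)<d$ it suffices to find $z>n$ and $h$ such that $L(\lambda)>R(\lambda)$ for every diagram with $d$ boxes in the $n\times n$ square. Since $\psi$ is even, $L$ and $R$ are invariant under transposition, so we list one diagram from each transposed pair.

In the tables, $m_j$ is the number of boxes of content $\pm j$, so that $L=\sum_jm_j\psi(j)$. An entry $y:w$ records a corner of content $y$ and weight $w=w_\lambda(y)$, computed from \eqref{kerov}. The values of $L$ are rounded down and those of $R$ are rounded up.

\subsection{Index five.}
Take $d=18$, $h=3$ and $z^2=32$. Then
$$
(\psi(1),\dots,\psi(4))=\left(\tfrac1{31},\tfrac17,\tfrac9{23},1\right),\qquad R=\tfrac1{31}+\tfrac17+\tfrac56\,C.
$$
By taking complements, the diagrams with $18$ boxes in the $5\times5$ square correspond to the partitions of $7$ in that square. There are $11$ of these, one of which is self-conjugate. This leaves six cases.

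\begin{center}
\renewcommand{\arraystretch}{1.35}\small
$\begin{array}{l|c|l|c|c}
\lambda&(m_1,\dots,m_4)&\text{corners}&L\geq&R\leq\\\hline
(5,5,5,3)&(6,5,3,1)&2:12,\ -1:6&3.08&1.77\\
(5,5,4,4)&(6,4,3,1)&3:\frac{14}3,\ 0:\frac{40}3&2.93&1.70\\
(5,5,5,2,1)&(5,5,3,2)&2:\frac{105}8,\ -2:\frac{21}8,\ -4:\frac94&4.04&3.93\\
(5,5,4,3,1)&(6,4,3,2)&3:\frac{36}7,\ 1:\frac{24}5,\ -1:6,\ -4:\frac{72}{35}&3.93&3.86\\
(5,5,4,2,2)&(5,4,4,2)&3:\frac{16}3,\ 1:6,\ -3:\frac{20}3&4.29&4.25\\
(5,4,4,4,1)&(6,4,2,2)&\pm4:\frac{63}{32},\ 0:\frac{225}{16}&3.54&3.46
\end{array}$
\end{center}

In every case $L>R$. Hence $d(5)\leq17$.

\subsection{Index six.}
Take $d=26$, $h=4$ and $z^2=45$. Then
$$
(\psi(1),\dots,\psi(5))=\left(\tfrac1{44},\tfrac4{41},\tfrac14,\tfrac{16}{29},\tfrac54\right),\qquad R=\tfrac1{44}+\tfrac4{41}+\tfrac14+\tfrac{11}{13}\,C.
$$
There are $28$ partitions of $10$ in the $6\times6$ square, two of which are self-conjugate. This leaves fifteen cases.

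\begin{center}
\renewcommand{\arraystretch}{1.35}\footnotesize
$\begin{array}{l|c|l|c|c}
\lambda&(m_1,\dots,m_5)&\text{corners}&L\geq&R\leq\\\hline
(6,6,6,6,2)&(7,6,5,3,1)&2:\frac{112}5,\ -3:\frac{18}5&4.89&2.99\\
(6,6,6,5,3)&(7,6,5,3,1)&3:\frac{48}5,\ 1:10,\ -2:\frac{32}5&4.89&3.13\\
(6,6,6,4,4)&(7,6,5,3,1)&3:12,\ -1:14&4.89&3.18\\
(6,6,5,5,4)&(8,6,4,3,1)&4:\frac{24}5,\ 1:10,\ -1:\frac{56}5&4.67&3.02\\
(6,5,5,5,5)&(8,6,4,2,1)&5:2,\ 0:24&4.12&2.49\\
(6,6,6,6,1,1)&(7,6,4,3,2)&2:\frac{160}7,\ -5:\frac{22}7&5.89&5.59\\
(6,6,6,5,2,1)&(7,5,5,3,2)&3:\frac{315}{32},\ 1:\frac{175}{16},\ -3:\frac{45}{16},\ -5:\frac{77}{32}&6.05&5.81\\
(6,6,6,4,3,1)&(6,6,5,3,2)&3:\frac{63}5,\ 0:\frac{24}5,\ -2:\frac{32}5,\ -5:\frac{11}5&6.12&5.90\\
(6,6,5,5,3,1)&(7,6,4,3,2)&4:\frac{400}{81},\ 1:\frac{350}{27},\ -2:\frac{160}{27},\ -5:\frac{176}{81}&5.89&5.72\\
(6,6,5,4,4,1)&(7,6,4,3,2)&4:\frac{16}3,\ 2:\frac{32}7,\ -1:14,\ -5:\frac{44}{21}&5.89&5.73\\
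(6,5,5,5,4,1)&(8,6,4,2,2)&\pm5:\frac{33}{16},\ \pm1:\frac{175}{16}&5.37&5.16\\
(6,6,6,4,2,2)&(6,5,5,4,2)&3:\frac{90}7,\ 0:6,\ -4:\frac{50}7&6.58&6.43\\
(6,6,6,3,3,2)&(6,6,5,4,2)&3:\frac{486}{35},\ -2:\frac{32}5,\ -4:\frac{40}7&6.67&6.51\\
(6,6,5,5,2,2)&(7,5,4,4,2)&4:5,\ 1:14,\ -4:7&6.35&6.25\\
(6,6,5,4,3,2)&(6,6,4,4,2)&\pm4:\frac{175}{32},\ \pm2:5,\ 0:\frac{81}{16}&6.42&6.31
\end{array}$
\end{center}

Again $L>R$ throughout, so $d(6)\leq25$. Together with Kuzmin's lower bound, this proves Theorem \ref{main}.

\subsection{Invariants of matrices.}
Let $K$ be a field of characteristic zero. By the theorem of Procesi and Razmyslov \cite{P,R}, for every $r$ the algebra $K[M_n(K)^r]^{\GL_n}$ is generated by the traces of words of length at most $d(n)$ in the $r$ matrices. We thus obtain the following result.

\begin{coro}
For every $r$, the invariants of $r$ matrices of size $5\times5$ are generated by traces of words of length at most $17$. Those of $r$ matrices of size $6\times6$ are generated by traces of words of length at most $25$.
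\end{coro}

\end{document}
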